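\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\sgnrk}{\mathrm{sgnrk}}

\title[Ranks of universal forms in every degree]{Polynomial bounds for ranks of universal\\ quadratic forms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, quadratic lattice, totally real number field, indecomposable, unit signature, flatness theorem}
\subjclass[2020]{11E12, 11E20, 11H06, 11R27, 11R80}

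\begin{document}

\begin{abstract}
We attach to a totally real number field $K$ an invariant $T(K)$ that measures how well its integers are majorized by totally positive ones. We prove that the minimal rank of a universal quadratic lattice over $K$ is at least a power of $T(K)$, and at most another power of $T(K)$ times the regulator. It follows that the rank is at least a power of the discriminant for every primitive field that has a unit with conjugates of both signs, and for every field of odd degree that has odd class number or is monogenic. The proof combines the Klein polyhedron of $K$ with the flatness theorem and the polynomial method.
\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent every positive integer. Siegel \cite{Si} found that this is almost an accident of $\Q$: the only other totally real number field in which every totally positive integer is a sum of integral squares is $\Q(\sqrt5)$. Other quadratic forms do represent all the totally positive integers of a given field \cite{HKK}, and the basic problem about these \textit{universal} forms is to decide how many variables they need.

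Let $K$ be a totally real number field of degree $d\geq 2$, with ring of integers $\co_K$, discriminant $\Delta_K$, and regulator $\Reg_K$. We write $R(K)$ for the least rank of a universal totally positive definite quadratic $\co_K$-lattice, and $R_{class}(K)\geq R(K)$ for the least rank of a classical one (the definitions are collected at the start of Section \ref{sec:ranks}).

Over real quadratic fields, Blomer and Kala \cite{BK,Ka} showed that these ranks are unbounded, although Kim \cite{Ki} had constructed universal forms of rank $8$ over $\Q(\sqrt{n^2-1})$ for all squarefree $n^2-1$. Kala, Yatsyna, and \.Zmija \cite[Theorem 4.1]{KYZ}, following \cite{KT}, bounded $R(K)$ from below by a power of the largest odd indexed coefficient in the continued fraction of the standard generator of $\co_K$. Their Theorem 1.1 states that $R(\Q(\sqrt D))\geq D^{1/24-\varepsilon}$ for almost all $D$.\footnote{We make no use of this statement. We could not confirm the count of intervals in \cite[Section 2, Step II]{KYZ}, where the numbers of choices for successive coefficients appear to be added instead of multiplied.} They asked what happens in higher degrees, and pointed to the lack of a suitable substitute for continued fractions as the obstacle.

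Since then, Kitaoka's conjecture on classical ternary forms has been proved \cite{KK+}, and there has been progress on large ranks. Man \cite{Man} treated multiquadratic fields, and Kala and Man \cite{KM} related universal forms to sails. Oller \cite{Ol} obtained power lower bounds for all cubic fields with units of all signatures, and for almost all those of unit signature rank $2$. He also did so for the \textit{primitive} fields (those with no subfields other than $\Q$ and $K$) whose codifferent has a totally positive generator. Very recently, Yatsyna \cite{Ya2} used cyclic fields of prime conductor to prove that $R(K)$ is unbounded in each degree. The bounds of \cite{Ol,Ya2} rest on a method from \cite{Ya1,KT}, which needs a \textit{totally positive} element $\delta$ of the codifferent together with many totally positive integers $\alpha$ such that $\Tr(\delta\alpha)=1$. In a general field there is no known way of finding such a $\delta$.

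\medskip

In this paper we dispense with $\delta$, and obtain power lower bounds for large classes of fields of every degree, with no exceptional set.

\begin{thm}\label{thm:intro1}
Let $K$ be a totally real number field of degree $d\geq2$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is primitive and some unit of $K$ has conjugates of both signs;
\item[(b)] $K$ has no subfield of index $2$ and its class number is odd;
\item[(c)] $K$ has no subfield of index $2$ and its different is principal.
\end{enumerate}
Then
$$R(K)\geq \tfrac13\,\Delta_K^{c},\qquad\text{where }c=\frac1{8d^8}.$$
\end{thm}

The condition on subfields in (b) and (c) is automatic when $d$ is odd, and the different is principal whenever $K$ is monogenic. Kim's fields show that neither the unit in (a) nor the condition on subfields in (c) can simply be omitted. Condition (a) is expected to be very mild. According to the heuristics of Dummit and Voight \cite{DV}, it fails for about $1.9\%$ of totally real cubic fields, and for fewer than one in a million totally real quintic fields.

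\medskip

Theorem \ref{thm:intro1} comes from a result about all totally real fields. Let $T(K)$ be the least real number $T$ with the following property: for every nonzero $x\in\co_K$ there is a totally positive $\alpha\in\co_K$ such that
$$\sigma(\alpha)\leq T\,|\sigma(x)|\quad\text{for all embeddings }\sigma:K\to\R.$$
This invariant will take over the role of the largest continued fraction coefficient. Recall also that a totally positive integer is \textit{indecomposable} if it is not a sum of two totally positive integers, and let $\iota(K)$ be the number of indecomposables up to multiplication by squares of units.

\begin{thm}\label{thm:intro2}
Every totally real number field $K$ of degree $d\geq 2$ satisfies
$$\tfrac13\,T(K)^{1/(4d^4)}\ \leq\ R(K)\ \leq\ R_{class}(K)\ \ll_d\ \iota(K)\ \ll_d\ \Reg_K\cdot T(K)^d.$$
\end{thm}

Thus, up to the regulator, the four quantities $T(K)$, $R(K)$, $R_{class}(K)$, and $\iota(K)$ are bounded by powers of one another. The bound $R_{class}(K)\ll_d\iota(K)$ is known \cite{KY1,KT}; the point is that indecomposables also govern the ranks from below, even for lattices that are neither diagonal nor classical. In fact, a single indecomposable of large norm forces a large rank (Corollary \ref{cor:indec}).

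We prove more precise versions of both theorems in the last section, where the lower bounds are given for lattices that represent only the multiples of a rational integer $m$ (Theorems \ref{thm:rank} and \ref{thm:subfields}). There we also show that, with no hypothesis on $K$,
$$R(K)\geq\min\left\{2^{d/2},\ \tfrac13\Delta_K^{1/(4d^6)}\right\}.$$

\medskip

The proof runs as follows. Section \ref{sec:majorants} studies $T(K)$ and does not involve quadratic forms. If $x$ is a unit and $\alpha$ majorizes it as above, then $\alpha/x$ is an algebraic integer with the signs of $x$ whose conjugates are at most $T(K)$ in absolute value. Under (a) it generates $K$, so $T(K)$ is at least a power of $\Delta_K$. We then show that if $x$ is badly majorized, there is a long arithmetic progression with difference $x$ close to the boundary of the Klein polyhedron, the convex hull of the totally positive integers. Here ``close'' is measured by a supporting linear form $\xi$ of the polyhedron.

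A universal lattice $(\Lambda,Q)$ must therefore have many short vectors for the real quadratic form $\xi\circ Q$. This form is not integral, and a packing argument would give only a lower bound for the rank of order $\log T(K)$. In Section \ref{sec:short} we use that the values of $Q$ still lie in the lattice $\co_K$. By repeated use of the flatness theorem, all the small totally positive integers are covered by a bounded number of hyperplanes that miss the origin. The polynomial method for sets with few distances \cite{DGS}, which Regev and Stephens-Davidowitz \cite{RS} applied to integral lattices, then bounds the number of short vectors by a power of the rank. Section \ref{sec:ranks} puts the two parts together.

\medskip

Our exponents are small, and those of \cite{Ol,Ya2} are much better for the fields treated there. We also do not obtain a power bound for almost all fields of a given degree. Among primitive fields, Theorem \ref{thm:intro1} misses those in which every unit is totally positive or totally negative and the different is not principal. By Theorem \ref{thm:intro2}, any power bound for them would show that $\Reg_K$ or $T(K)$ is at least a power of $\Delta_K$.

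\section{Totally positive majorants}\label{sec:majorants}

Throughout, $K$ is totally real of degree $d\geq2$. We use its real embeddings to view $K$ as a subset of $\R^d$, and write $y_1,\dots,y_d$ for the coordinates of $y\in\R^d$. Then $\co_K$ is a lattice of covolume $\sqrt{\Delta_K}$, and the trace and norm are $\Tr(y)=\sum y_i$ and $\Nr(y)=\prod y_i$. We put $|y|=(|y_1|,\dots,|y_d|)$. We write $y\preceq z$ if $y_i\leq z_i$ for all $i$, and $y\prec z$ if $y_i<z_i$ for all $i$. The set of totally positive integers is $\co_K^+=\{\alpha\in\co_K\mid\alpha\succ0\}$, and the \textit{signature} of $x\in K^\times$ is the vector of the signs of its coordinates.

For $0\neq x\in\co_K$ let
$$T(x):=\min_{\alpha\in\co_K^+}\ \max_{i}\ \frac{\alpha_i}{|x_i|},\qquad\text{so that}\qquad T(K)=\sup_{x\neq 0}T(x).$$
We have $T(K)\geq T(1)=1$. The main result of this section is the following.

\begin{thm}\label{thm:progression}
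For every nonzero $x\in\co_K$ there is a linear form $\xi$ on $\R^d$ with positive coefficients such that
\begin{enumerate}
\item $\xi(\alpha)\geq1$ for all $\alpha\in\co_K^+$;
\item at least $T(x)/d$ elements $\alpha\in\co_K^+$ satisfy $\xi(\alpha)\leq d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal K\subset\R^d$ be the convex hull of $\co_K^+$. When $t$ is large, the vertices of a fundamental parallelepiped of $\co_K$ that contains $t|x|$ are all totally positive, and so $t|x|\in\mathcal K$. Hence we can define
$$\tau:=\inf\{\,t>0\mid t|x|\in\mathcal K\,\}.$$
The linear form $y\mapsto\sum_i y_i/|x_i|$ is at least $T(x)$ on $\co_K^+$, and hence on $\mathcal K$. Its value at $t|x|$ is $dt$, so
\begin{equation}\label{eq:tau}
\tau\geq T(x)/d>0.
\end{equation}

\textit{Step I: the linear form.} The point $\tau|x|$ is on the boundary of the convex set $\mathcal K$. So there is a nonzero linear form $\xi$ with $\xi(\alpha)\geq\xi(\tau|x|)$ for all $\alpha\in\co_K^+$. Applying this to large multiples of $\alpha$, we get $\xi(\alpha)\geq0$. The rays through $\co_K^+$ are dense in the positive orthant, so the coefficients of $\xi$ are nonnegative. Thus $\xi(\tau|x|)>0$, and we rescale $\xi$ so that $\xi(\tau|x|)=1$. This gives (1).

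Suppose that the $j$th coefficient of $\xi$ is zero. By Dirichlet's unit theorem there is a unit $u$ with $|u_i|<1$ for all $i\neq j$. Then $\xi(u^{2k})\to0$ as $k\to\infty$, contrary to (1). So all the coefficients are positive.

\textit{Step II: the face through $\tau|x|$.} By Step I, only finitely many $\alpha\in\co_K^+$ have $\xi(\alpha)\leq 2$. Hence the set $S=\{\alpha\in\co_K^+\mid\xi(\alpha)=1\}$ is finite, and there is $C>0$ such that $\xi(\alpha)\leq C(\xi(\alpha)-1)$ for all $\alpha\in\co_K^+\setminus S$. If $t|x|=\sum_\alpha\lambda_\alpha\alpha$ is a convex combination of elements of $\co_K^+$, then
$$\sum_{\alpha\notin S}\lambda_\alpha\ \leq\ \xi\Big(\sum_{\alpha\notin S}\lambda_\alpha\alpha\Big)\ \leq\ C\sum_\alpha\lambda_\alpha(\xi(\alpha)-1)\ =\ C\Big(\frac t\tau-1\Big).$$
Let $t$ tend to $\tau$ through such values. Then $\sum_{\alpha\notin S}\lambda_\alpha$ tends to $0$. So does the vector $\sum_{\alpha\notin S}\lambda_\alpha\alpha\succeq0$, because $\xi$ has positive coefficients. It follows that $\tau|x|$ lies in the convex hull of the finite set $S$.

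\textit{Step III: the progression.} The set $S$ is contained in an affine hyperplane. By Carath\'eodory's theorem, $\tau|x|$ is therefore a convex combination of at most $d$ elements of $S$. Their sum $\gamma\in\co_K$ satisfies $\gamma\succeq\tau|x|$ and $\xi(\gamma)\leq d$. For each integer $k$ with $|k|<\tau$ we obtain
$$\gamma+kx\succ0\qquad\text{and}\qquad\xi(\gamma+kx)\leq d+|k|\,\xi(|x|)<d+1.$$
There are $2\lceil\tau\rceil-1\geq\tau$ such integers, so (2) follows from \eqref{eq:tau}.
\end{proof}

For the rest of the section we abbreviate $T=T(K)$ and assume that it is finite. This is always the case, as we will deduce from Theorem \ref{thm:progression} in Section \ref{sec:ranks}. We first bound discriminants in terms of $T$, starting with the information carried by signatures.

\begin{thm}\label{thm:signs}
For every positive integer $n$ there is a subfield $F\subseteq K$ with $\Delta_F\leq(dnT)^{d^2}$ such that each $x\in\co_K$ with $0<|\Nr(x)|\leq n$ has the same signature as some element of $F$.
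\end{thm}

\begin{proof}
For each such $x$, choose $\alpha\in\co_K^+$ with $\alpha\preceq T|x|$ and put $\theta(x)=|\Nr(x)|\,\alpha/x$. This is an element of $\co_K$ with the signature of $x$, and its conjugates have absolute value at most $nT$. Let $F$ be the field generated by all the $\theta(x)$, and let $f=[F:\Q]$.

We can reach $F$ from $\Q$ by successively adjoining finitely many of these elements, say $\theta^{(1)},\dots,\theta^{(k)}$, with relative degrees $e_1,\dots,e_k$. The $f$ monomials $\prod_j(\theta^{(j)})^{a_j}$ with $0\leq a_j<e_j$ are integral and form a $\Q$-basis of $F$. Their average total degree is $\frac12\sum_j(e_j-1)\leq\frac12(f-1)$. Applying Hadamard's inequality to the matrix of their conjugates, we get
$$\Delta_F\leq f^f(nT)^{f(f-1)}\leq(dnT)^{d^2}.\qedhere$$
\end{proof}

The second bound uses an element of the codifferent, on whose signature we need no information. It relies on a one-sided version of Minkowski's theorem.

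\begin{lem}\label{lem:box}
If $b\in\R^d$, $b\succ0$, and $\Nr(b)\geq T^d\sqrt{\Delta_K}$, then there is $\alpha\in\co_K^+$ with $\alpha\preceq b$.
\end{lem}

\begin{proof}
Minkowski's convex body theorem gives $0\neq x\in\co_K$ with $|x|\preceq b/T$. Take $\alpha\in\co_K^+$ with $\alpha\preceq T|x|$.
\end{proof}

\begin{thm}\label{thm:different}
Assume that the ideal class of the different of $K$ contains an integral ideal of norm $n$, and put $A=(dT)^{2d}n$. Then there is a subfield $F\subseteq K$ with
$$[K:F]\leq2\qquad\text{and}\qquad\Delta_F\leq A^{d^3}.$$
If $d$ is odd, then moreover $\Delta_K\leq A^dn$.
\end{thm}

\begin{proof}
Let $\mathfrak d$ be the different and write the given ideal as $\delta\mathfrak d$. Then $\delta\in\mathfrak d^{-1}$, so $\Tr(\delta\co_K)\subseteq\Z$, and $|\Nr(\delta)|=n/\Delta_K$. After changing the sign of $\delta$ and reordering the embeddings, we may assume that $\delta_i>0$ exactly for $i\leq s$, where $0\leq s\leq d/2$. Let
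$$\rho:=\frac{(dT)^dn}{\sqrt{\Delta_K}},\qquad\text{so that}\qquad\rho^2=\frac{An}{\Delta_K}.$$
If $\rho\geq1$, then $\Delta_K\leq An$, and both assertions hold with $F=K$. So let $\rho<1$.

\textit{Step I: elements of trace zero.} Let $\beta_1,\dots,\beta_d$ be positive numbers with product $\rho$. The numbers $b_i=\beta_i/(d|\delta_i|)$ have product $T^d\sqrt{\Delta_K}$, so Lemma \ref{lem:box} gives $\alpha\in\co_K^+$ with
\begin{equation}\label{eq:beta}
|\delta_i\alpha_i|\leq\beta_i/d\quad\text{for all }i.
\end{equation}
If $s=0$, the choice $\beta_i=\rho^{1/d}$ would give $0<|\Tr(\delta\alpha)|<1$, which is impossible. Hence $s\geq1$.

Now take any $\beta_1,\dots,\beta_s\in(0,1]$ with product $\rho$, and put $\beta_i=1$ for $i>s$. By \eqref{eq:beta}, the integer $\Tr(\delta\alpha)$ lies between $-(d-s)/d$ and $s/d$, so it is zero. Its negative terms are thus bounded by the sum of its positive terms. We conclude that
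\begin{equation}\label{eq:small}
|\delta_1\alpha_1|\leq\beta_1\qquad\text{and}\qquad|\delta_i\alpha_i|\leq\max\{\beta_1,\dots,\beta_s\}\quad\text{for all }i.
\end{equation}
Let $\lambda:=\rho^{1/s}$, and from now on let $\alpha$ be the element obtained for $\beta_1=\dots=\beta_s=\lambda$.

\textit{Step II: the case $s<d/2$.} Here $d/s\geq2d/(d-1)$, so
$$\frac n{\Delta_K}\leq|\Nr(\delta\alpha)|\leq\rho^{d/s}\leq\Big(\frac{An}{\Delta_K}\Big)^{d/(d-1)}.$$
This rearranges to $\Delta_K\leq A^dn$, and we can take $F=K$. In particular, the proof is complete for odd $d$.

\textit{Step III: the case $s=d/2$.} Now $\lambda^d=An/\Delta_K$. The $d$ numbers $|\delta_i\alpha_i|/\lambda$ are at most $1$ and have product $\Nr(\alpha)/A$. Therefore
\begin{equation}\label{eq:flat}
|\delta_i\alpha_i|\geq\lambda\,\Nr(\alpha)/A\quad\text{for all }i.
\end{equation}
Put $Y=A^s$. If $\lambda Y>1$, then $\Delta_K<AnY^d\leq A^{d^3}$, and we take $F=K$. Otherwise we apply Step I with $\beta_1=\lambda Y^{1-s}$ and $\beta_2=\dots=\beta_s=\lambda Y$, and call the resulting element $\gamma$. By \eqref{eq:small} for $\gamma$ and by \eqref{eq:flat}, the element $\theta=\Nr(\alpha)\gamma/\alpha\in\co_K^+$ satisfies
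$$\theta_1\leq AY^{1-s}\qquad\text{and}\qquad\theta_i\leq AY\quad\text{for all }i.$$
Let $F=\Q(\theta)$ and $f=[F:\Q]$. Then
$$1\leq\Nr_{F/\Q}(\theta)\leq A^fY^{f-s}=A^{f+s(f-s)}.$$
The last exponent is negative when $f<s$. As $A>1$, we get $f\geq s$, that is, $[K:F]\leq2$. Finally, $\Delta_F$ is at most the discriminant of the minimal polynomial of $\theta$, which is at most $(AY)^{f(f-1)}\leq A^{d^3}$.
\end{proof}

In the opposite direction, a small value of $T$ leaves room for only a few indecomposables.

\begin{thm}\label{thm:indec}
Every indecomposable $\alpha\in\co_K^+$ has $\Nr(\alpha)\leq T^d\sqrt{\Delta_K}$, and $\iota(K)\ll_d\Reg_K\cdot T^d$.
\end{thm}

\begin{proof}
If $\Nr(\alpha)>T^d\sqrt{\Delta_K}$, then Lemma \ref{lem:box} applies to $b=(1-\varepsilon)\alpha$ for small $\varepsilon>0$. It gives $\gamma\in\co_K^+$ with $\gamma\prec\alpha$, so $\alpha=\gamma+(\alpha-\gamma)$ is decomposable.

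For $\alpha\succ0$, let $\ell(\alpha)=\big(\log\alpha_i-\frac1d\log\Nr(\alpha)\big)_i$. This vector lies in the trace zero hyperplane $E\subset\R^d$, which we equip with the maximum norm. The image under $\ell$ of the squares of units is a lattice $\Gamma\subset E$ of covolume $\asymp_d\Reg_K$. There are only finitely many algebraic integers of degree at most $d$ whose conjugates are bounded by $2$. Hence the nonzero vectors of $\Gamma$ have length at least some $\eta=\eta(d)\in(0,\log2]$.

Choose a maximal set of points of $E/\Gamma$ with mutual distances at least $\eta/2$. The open balls of radius $\eta/4$ around them are embedded and disjoint, so there are $\ll_d\Reg_K$ points. The balls of radius $\eta/2$ around them cover $E/\Gamma$. It therefore suffices to show that $\#S\leq(3T)^d$ for every finite set $S$ of indecomposables such that $\ell(S)$ has diameter at most $\log2$.

Let $\alpha\in S$ have the largest norm. Then $0\prec\beta\preceq2\alpha$ for all $\beta\in S$. Divide each side of this box into $\lfloor2T\rfloor+1\leq3T$ equal parts. If two elements of $S$ were in the same small box, their difference $x$ would satisfy $T|x|\prec\alpha$. There would then be $\gamma\in\co_K^+$ with $\gamma\preceq T|x|\prec\alpha$, and $\alpha$ would be decomposable.
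\end{proof}

\section{Short vectors for lattice-valued quadratic forms}\label{sec:short}

The number of vectors of bounded norm in an integral $\Z$-lattice is at most polynomial in its rank \cite{RS}. In this section we prove such a bound for a system of positive definite forms that jointly take values in a lattice $M\subset\R^d$. It is essential for us that the bound does not depend on $M$.

For a lattice $M\subset\R^d$ of full rank, let $M^+=\{y\in M\mid y\succ0\}$.

\begin{thm}\label{thm:short}
Let $M\subset\R^d$ be a lattice of full rank, and let $\xi$ be a linear form with positive coefficients such that $\xi(y)\geq1$ for all $y\in M^+$. Let $Q=(Q_1,\dots,Q_d)$ be a $d$-tuple of positive definite real quadratic forms in $n$ variables with $Q(\Z^n)\subseteq M$. Then for every $t>0$ and every integer $D\geq4t\,(1^2+2^2+\dots+d^2)$ we have
$$\#\{\,v\in\Z^n\mid\xi(Q(v))\leq t\,\}\leq\binom{n+d+D}{D}.$$
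\end{thm}

We will use Khinchin's flatness theorem in the following standard explicit form.

\begin{lem}\label{lem:flatness}
Let $M$ be a lattice of full rank in a real vector space $V$ of dimension $j\geq1$, and let $C\subset V$ be a convex body whose interior contains no point of $M$. Then there is a nonzero linear form $\varphi$ on $V$ with $\varphi(M)\subseteq\Z$ such that the interval $\varphi(C)$ has length at most $j^2$.
\end{lem}

\begin{proof}
By John's theorem, there is a Euclidean structure on $V$ for which $C$ contains a ball of radius $1$ and is contained in a ball of radius $j$. The covering radius of $M$ is then at least $1$. By Banaszczyk's transference theorem \cite{Ba}, the product of the covering radius and the length of a shortest nonzero dual vector $\varphi$ is at most $j/2$. So $\varphi(C)$ has length at most $2j\cdot j/2$.
\end{proof}

\begin{lem}\label{lem:polynomial}
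Let $M$ and $\xi$ be as in Theorem $\ref{thm:short}$, and let $h>0$. There is a polynomial $P\in\R[y_1,\dots,y_d]$ of degree at most $h\,(1^2+\dots+d^2)$ such that $P(0)=1$, and $P(y)=0$ for all $y\in M^+$ with $\xi(y)\leq h$.
\end{lem}

\begin{proof}
By assumption, the simplex $\Sigma=\{y\succeq0\mid\xi(y)\leq1\}$ has no point of $M$ in its interior. We construct subspaces $\R^d=V_d\supset V_{d-1}\supset\cdots$ such that $\dim V_j=j$ and $V_j$ is spanned by $M\cap V_j$.

If $V_j$ contains no vector $y\succ0$, we stop. Otherwise $V_j$ meets the interior of $\Sigma$. Then $\Sigma\cap V_j$ is a convex body in $V_j$ whose relative interior lies in the interior of $\Sigma$, and so contains no point of $M$. Lemma \ref{lem:flatness} gives a nonzero linear form $\varphi_j$ on $V_j$ that is integral on $M\cap V_j$, and for which $I_j:=\varphi_j(h\Sigma\cap V_j)$ is an interval of length at most $hj^2$. As $0\in I_j$, this interval contains at most $hj^2$ nonzero integers. We let $V_{j-1}\subset V_j$ be the kernel of $\varphi_j$. It is spanned by points of $M$, because $\varphi_j$ is integral on $M\cap V_j$.

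The construction stops at some $V_{k}$ with $k\geq0$. Extend each $\varphi_j$ to a linear form on $\R^d$ in any way, and put
$$P(y):=\prod_{j=k+1}^d\ \prod_{0\neq a\in I_j\cap\Z}\Big(1-\frac{\varphi_j(y)}a\Big).$$
Then $P(0)=1$, and the degree of $P$ is as claimed. Let $y\in M^+$ and $\xi(y)\leq h$. As $y\notin V_k$, there is $j>k$ with $y\in V_j\setminus V_{j-1}$. For this $j$, the value $\varphi_j(y)$ is a nonzero integer in $I_j$, so $P(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:short}$]
Let $X$ be the set to be counted, and take $P$ from Lemma \ref{lem:polynomial} with $h=4t$. For distinct $v,w\in X$ we have $Q(v-w)\in M^+$. The triangle inequality for the positive definite form $\xi\circ Q$ gives $\xi(Q(v-w))\leq4t$. Thus the functions
$$f_v:X\to\R,\qquad f_v(w):=P(Q(v-w))\qquad(v\in X)$$
satisfy $f_v(v)=1$ and $f_v(w)=0$ for $w\neq v$. In particular, they are linearly independent.

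On the other hand, $Q(v-w)=Q(v)-2\mathfrak B(v,w)+Q(w)$ with $\mathfrak B$ bilinear. For fixed $v$, this is an affine function of the vector $(w,Q(w))\in\R^{n+d}$. So each $f_v$ is a polynomial of degree at most $D$ in the coordinates of this vector. The space of such polynomials has dimension $\binom{n+d+D}D$.
\end{proof}

\section{Large ranks in every degree}\label{sec:ranks}

A \textit{quadratic $\co_K$-lattice of rank $r$} is a pair $(\Lambda,Q)$, where $\Lambda$ is a finitely generated $\co_K$-submodule of $K^r$ that spans $K^r$, and $Q$ is a quadratic form on $K^r$ with $Q(\Lambda)\subseteq\co_K$. We always require $Q$ to be \textit{totally positive definite}, i.e., positive definite in each real embedding. The symmetric bilinear form $\mathfrak B$ with $\mathfrak B(v,v)=Q(v)$ satisfies $2\mathfrak B(\Lambda,\Lambda)\subseteq\co_K$, and the lattice is \textit{classical} if $\mathfrak B(\Lambda,\Lambda)\subseteq\co_K$. For a positive integer $m$, the lattice is \textit{$m\co_K$-universal} if $m\co_K^+\subseteq Q(\Lambda)$, and it is \textit{universal} if this holds with $m=1$. None of the lower bounds below assumes that the lattice is classical or free.

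\begin{thm}\label{thm:rank}
If there is an $m\co_K$-universal lattice of rank $r$, then
$$d\cdot T(K)\leq(3r)^{4md^4}.$$
\end{thm}

Since universal lattices exist \cite{HKK}, this shows in particular that $T(K)$ is finite.

\begin{proof}
Let $(\Lambda,Q)$ be the lattice. A $\Z$-basis identifies $\Lambda$ with $\Z^{dr}$ and $Q$ with a $d$-tuple $(Q_1,\dots,Q_d)$ of real quadratic forms. Each $Q_i$ is positive semidefinite, their sum is positive definite, and $Q(v)\in\co_K^+$ for all $0\neq v\in\Z^{dr}$. The proof of Theorem \ref{thm:short} uses the definiteness of the $Q_i$ only through the facts that $Q(v)\in M^+$ for nonzero $v\in\Z^n$ and that $\xi\circ Q$ is positive definite. So its conclusion holds for our $Q$, with $M=\co_K$ and $n=dr$.

Let $0\neq x\in\co_K$, and take $\xi$ from Theorem \ref{thm:progression}. The lattice represents $m\alpha$ for each element $\alpha$ in part (2) of that theorem. Hence at least $T(x)/d$ vectors $v\in\Lambda$ satisfy $\xi(Q(v))\leq t:=m(d+1)$. As $d\geq2$, we have
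$$4t\,(1^2+\dots+d^2)=\tfrac23\,md(d+1)^2(2d+1)\leq4md^4=:D.$$
Also $(dr+d)/D\leq r/16$. Using $\binom ND\leq(eN/D)^D$, we obtain
$$\frac{T(x)}d\leq\binom{dr+d+D}D\leq\Big(e\Big(1+\frac r{16}\Big)\Big)^D\leq(2.9\,r)^D.$$
Finally, $(3/2.9)^{D}\geq\exp(d^4/8)\geq d^2$, so $d\cdot T(x)\leq(3r)^D$ for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:intro2}$]
The first inequality follows from Theorem \ref{thm:rank}, the second is trivial, and the last is in Theorem \ref{thm:indec}. We recall the argument for the third from \cite{KT}. By \cite{KY1}, there is a number $g(d)$ such that every sum of squares in $\co_K$ is a sum of $g(d)$ squares. Let $\alpha^{(1)},\dots,\alpha^{(\iota(K))}$ represent the indecomposables modulo squares of units. Each element of $\co_K^+$ is a sum of indecomposables, so it can be written as $\sum_j\alpha^{(j)}s_j$, where each $s_j$ is a sum of squares. Hence the diagonal form in which each coefficient $\alpha^{(j)}$ occurs $g(d)$ times is universal.
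\end{proof}

Theorems \ref{thm:indec} and \ref{thm:rank} also give the following relations between indecomposables and ranks, in which $T(K)$ no longer appears.

\begin{cor}\label{cor:indec}
For every indecomposable $\alpha\in\co_K^+$ we have
$$R(K)\geq\frac13\Big(\frac{\Nr(\alpha)}{\sqrt{\Delta_K}}\Big)^{1/(4d^5)}.$$
Moreover, $R(K)\gg_d(\iota(K)/\Reg_K)^{1/(4d^5)}$.
\end{cor}

We now turn to the discriminant. The signatures of the units of $K$ form a group, whose order we denote by $2^{\sgnrk(K)}$.

\begin{thm}\label{thm:subfields}
Assume that there is an $m\co_K$-universal lattice of rank $r$.
\begin{enumerate}
\item There is a subfield $F\subseteq K$ with $\Delta_F\leq(3r)^{4md^6}$ such that every unit of $K$ has the signature of an element of $F$. In particular, $[F:\Q]\geq\sgnrk(K)$.
\item Let $n$ be the norm of an integral ideal in the class of the different. There is a subfield $F\subseteq K$ with $[K:F]\leq2$ and $\Delta_F\leq(3r)^{8md^8}n^{d^3}$. If $d$ is odd, then $\Delta_K\leq(3r)^{8md^6}n^{d+1}$.
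\end{enumerate}
\end{thm}

\begin{proof}
Insert the bound of Theorem \ref{thm:rank} into Theorem \ref{thm:signs} (with $n=1$) and into Theorem \ref{thm:different}. For the last claim of (1), note that the elements of $F^\times$ have at most $2^{[F:\Q]}$ different signatures.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:intro1}$]
We apply Theorem \ref{thm:subfields} with $m=1$ and $r=R(K)$. In each case it is enough to see that $F=K$.

In case (a), the field $F$ from part (1) contains an element with conjugates of both signs. So $F\neq\Q$, and hence $F=K$.

In case (b) we use the theorem of Armitage and Fr\"ohlich \cite{AF} (see also \cite{DV}). It gives $\sgnrk(K)\geq\lceil d/2\rceil-\rho_2$, where $\rho_2$ is the $2$-rank of the class group of $K$. Here $\rho_2=0$, so the field $F$ from part (1) has index at most $2$ in $K$. Thus $F=K$.

In case (c) we use part (2) with $n=1$.
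\end{proof}

\begin{rmk}
For odd $d$, Theorem $\ref{thm:subfields}(2)$ gives a power lower bound as soon as $n\leq\Delta_K^{1/(d+1)-\varepsilon}$. Every totally real cubic field has an ideal of norm $n\leq(\Delta_K/49)^{1/4}$ in the class of its different \cite[Section 4]{Ol}. In degree $3$, the criterion thus fails to cover all fields only by the $\varepsilon$ in the exponent.
\end{rmk}

Finally, a field with few unit signatures has many totally positive units that are not squares, and these also need many variables. This was shown for general lattices by Daans, Kala, Man, Widmer, and Yatsyna \cite{DK+}. We include a short proof of the bound in the form that we need.

\begin{lem}\label{lem:units}
We have $R(K)\geq2^{d-\sgnrk(K)}$.
\end{lem}

\begin{proof}
The units form $2^d$ classes modulo squares of units, and $2^{d-\sgnrk(K)}$ of these classes are totally positive. We show that a lattice $(\Lambda,Q)$ of rank $r$ represents at most $r$ of them.

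If $v\in\Lambda$ and $Q(v)$ is a unit, then the reflection $s_v(y)=y-2\mathfrak B(v,y)Q(v)^{-1}v$ preserves $\Lambda$. The group $W$ generated by all such reflections is finite, as it acts faithfully on the positive definite $\Z$-lattice $(\Lambda,\Tr\circ Q)$. Through any one real embedding, $W$ is a finite reflection group in $\R^r$. Such a group has at most $r$ simple reflections, and each of its reflections is conjugate to a simple one \cite[Chapter 1]{Hu}. If $gs_vg^{-1}=s_w$ with $g\in W$, then $gv=cw$ for some $c\in K$. Hence $Q(v)=c^2Q(w)$, and $c$ is a unit.
\end{proof}

\begin{cor}\label{cor:all}
Every totally real number field $K$ of degree $d\geq 2$ satisfies
$$R(K)\geq\min\left\{2^{d/2},\ \tfrac13\Delta_K^{1/(4d^6)}\right\}.$$
If $K$ is primitive, then $2^{d/2}$ can be replaced by $2^{d-1}$.
\end{cor}

\begin{proof}
If $R(K)<2^{d/2}$, then $\sgnrk(K)>d/2$ by Lemma \ref{lem:units}. If $K$ is primitive and $R(K)<2^{d-1}$, then $\sgnrk(K)>1$. In both cases, the field $F$ in Theorem \ref{thm:subfields}(1) must be $K$.
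\end{proof}

\end{document}
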